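\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rea}{\mathcal{R}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\head}[1]{\medskip\noindent{\it #1.--}}
\begin{document}

\title{Chirp reversal and arbitrary reshaping of pulse trains through dispersion management with two fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the nonlinear Schr\"odinger equation with a periodic input, we determine all waveforms that can be approached at the output of a link spliced from two given Kerr fibers, at least one of which has normal dispersion. The power, the mean frequency and the symmetries of the input are the only constraints. In particular, the chirp of every even pulse train can be reversed to any accuracy while its intensity is restored. A single link can also steer finitely many inequivalent trains of the same fundamental period to independently chosen targets. For isolated pulses a weaker result is proved, valid for generic inputs.
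\end{abstract}

\maketitle

Light in a fiber whose dispersion, nonlinearity and gain vary with distance obeys a nonlinear Schr\"odinger equation (NLSE) with distributed coefficients. These coefficients can be chosen by the designer. A basic question of dispersion management is therefore which outputs can be obtained from a given input.

Most analytical answers rest on self-similarity. When the coefficients satisfy a compatibility condition, the equation maps onto the integrable NLSE and has exact chirped solitons and periodic trains \cite{SH,KPH,PTK}. Kumar and Hasegawa proposed to recover a quasi-soliton by reversing its chirp in a programmed dispersion profile \cite{KH}. Atre and Panigrahi studied this scheme analytically, using soliton and elliptic-function profiles and a nonlinearity matched to the pulse \cite{AP}. Such constructions act on a few parameters of a special input, namely its width, position, frequency and linear chirp.

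More general reshaping has been explored by simulation and experiment. Alternating sections of two fibers turn a beat signal into a soliton train \cite{CTK}, and normally dispersive fibers produce parabolic and other useful shapes \cite{BLT,BF}. On the mathematical side, controllability has been proved for the NLSE driven by external potentials \cite{DN,BCP}. The strongest results known to us give global approximate, and even exact, controllability on the circle in arbitrarily short time \cite{N1,N2,BDR}. In a fiber these potentials would be active phase modulators of unlimited strength. They break the translation invariance of the equation, and the results do not apply to a passive link.

Here we answer the question for periodic trains of any shape. Only two fixed fibers are used, both with a positive Kerr coefficient, and the section lengths are the only design variables. We find the closure of the set of outputs, for one input and for several inputs sent through the same link. Chirp reversal follows as a special case.

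The proof uses three known ideas. A recurrent flow can effectively be run backwards \cite{Jur}. Oscillating controls select individual transitions \cite{BCCS}. The resonances of the periodic NLSE are split by its amplitude-dependent frequency shifts \cite{KP}. The main new step shows that every degeneracy of these shifts which persists under propagation comes from a symmetry of the input.

We consider
\begin{equation}\label{nlse}
i\partial_z u+\frac{d(z)}{2}\partial_{tt}u+\gamma(z)|u|^2u=0,\qquad
u=\sum_{k\in\Z}a_k e^{ikt}.
\end{equation}
Gain or loss is absorbed into $\gamma$ by rescaling $u$. We identify a waveform with its sequence of spectral lines $a_k$ and work in the Sobolev space $H$ with squared norm $\sum(1+k^2)^s|a_k|^2$, for any fixed integer $s\ge1$. For constant real $d,\gamma$, Eq.~(\ref{nlse}) has a global continuous flow $\Phi^z_{d,\gamma}$ on $H$ \cite{Bour}. It conserves
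\[
M=\sum_k I_k,\qquad P=\sum_k kI_k,\qquad\text{where } I_k=|a_k|^2 .
\]
The two fibers have coefficients $(d_1,\gamma_1)$ and $(d_2,\gamma_2)$ with
\begin{equation}\label{fibers}
\gamma_1,\gamma_2>0,\qquad d_1<0,\qquad d_1/\gamma_1\ne d_2/\gamma_2 .
\end{equation}
A {\it link} is a finite sequence of sections of these fibers, of arbitrary lengths.

Let $T_D$ be the linear propagator, which multiplies $a_k$ by $e^{-iDk^2/2}$. With $D(z)=\int_0^z d$ and $u=T_{D(z)}v$, Eq.~(\ref{nlse}) becomes
\begin{equation}\label{X}
\partial_z v=\gamma(z)X_{D(z)}(v),\qquad
X_D(a)_k=i\sum_{p,q\in\Z}e^{iDpq}\,a_{k+p}\,\bar a_{k+p+q}\,a_{k+q}.
\end{equation}
Since $H$ is an algebra, $X_D(a)$ is jointly continuous, and it is Lipschitz on bounded sets uniformly in $D$. It commutes with the transformations
\begin{equation}\label{sym}
(ga)_k=\lambda\mu^k a_{c\pm k},\qquad |\lambda|=|\mu|=1,\quad c\in\Z,
\end{equation}
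which combine a phase, a delay, a frequency shift and possibly $t\to-t$. Those with the minus sign will be called {\it reflections}. Two waveforms related by some $g$ are {\it equivalent}.

\head{Reachable waveforms} Define
\[
\K(u)=\{v\in H:\ M(v)=M(u),\ P(v)=P(u),\ gv=v\text{ whenever }gu=u\}.
\]
Call $u$ {\it primitive} if the differences between the indices of its nonzero lines generate $\Z$. This holds whenever $|u|$ has minimal period $2\pi$. If a transformation with the plus sign fixes a primitive $u$, then $c=0$ because $a_k\to0$, and then $\lambda=\mu=1$. Hence a primitive waveform has at most one nontrivial symmetry, and that is a reflection.

\medskip\noindent{\bf Theorem 1.} {\it Assume (\ref{fibers}). Let $u^1,\dots,u^N\in H$ be primitive and pairwise inequivalent, and send each of them separately through the same link. As the link varies, the closure in $H^N$ of the set of outputs is
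\begin{equation}\label{main}
\Rea=\bigcup_{D\in\R}T_D\K,\qquad \K=\K(u^1)\times\dots\times\K(u^N).
\end{equation}
For $N=1$ this holds for every input, primitive or not.}\medskip

All maps act on each of the $N$ components. Thus inputs without symmetry can be brought simultaneously as close as desired to any targets with the same $M$ and $P$. Inequivalence cannot be dropped, because (\ref{X}) preserves a relation $v^2=gv^1$.

One inclusion in (\ref{main}) is immediate. By (\ref{X}) and uniqueness, every output lies in $T_D\K$, where $D$ is the total dispersion. The union is closed because $T_{4\pi}=1$. For the other inclusion, let $S\subset\K$ be the closure of the orbit of $(u^1,\dots,u^N)$ under the group generated by the flows
\begin{equation}\label{flows}
T_{-D}\,\Phi^\tau_{0,1}\,T_D,\qquad D,\tau\in\R,
\end{equation}
of the fields $X_D$. We show first that $T_DS\subset\Rea$ for all $D$, and then that $S=\K$.

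\head{Undoing a fiber section} We need a continuity property. Consider profiles $(d_{(j)}(z),\gamma_{(j)}(z))$ on a fixed interval, with $\gamma_{(j)}$ uniformly bounded, whose integrals over $[0,z]$ converge uniformly to $(zd,z\gamma)$. Then the outputs converge in $H$ to that of the constant profile $(d,\gamma)$. Indeed, by (\ref{X}),
\begin{align*}
v_j-v&=\int_0^z\gamma_{(j)}\,[X_{D_j}(v_j)-X_{D_j}(v)]+r_j,\\
r_j&=\int_0^z\gamma_{(j)}\,[X_{D_j}(v)-X_D(v)]+\int_0^z(\gamma_{(j)}-\gamma)X_D(v).
\end{align*}
The first part of $r_j$ tends to zero uniformly by joint continuity. So does the second, as one sees by approximating the continuous function $X_{D(z)}(v(z))$ by step functions. Gronwall's inequality gives the claim.

Let $\Co$ be the set of $(d,\gamma)\in\R^2$ such that $\Phi^z_{d,\gamma}\Rea\subset\Rea$ for all $z\ge0$. It contains both fibers. By the continuity property, applied in particular to rapidly alternating sections, it is a closed convex cone.

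For $d<0<\gamma$ the equation is the defocusing NLSE. By a theorem of Gr\'ebert and Kappeler \cite{GK}, a homeomorphism of $H$ onto a weighted $\ell^2$ space turns each of its solutions into a uniform rotation of every coordinate. Hence, for each $x\in H^N$, there are lengths $z_j\to\infty$ with $\Phi^{z_j}_{d,\gamma}x\to x$. If also $(d,\gamma)\in\Co$ and $x\in\Rea$, then
\[
\Phi^{-z}_{d,\gamma}x=\lim_j\Phi^{z_j-z}_{d,\gamma}x\in\Rea ,
\]
so that $-(d,\gamma)\in\Co$. This applies to $(d_1,\gamma_1)$ and to $(d_1,\gamma_1)+\epsilon(d_2,\gamma_2)$ for small $\epsilon>0$. These vectors are independent, so $\Co=\R^2$. Therefore $\Rea$ is invariant under $T_D$ and the flows (\ref{flows}), and $T_DS\subset\Rea$.

\head{Selecting four-wave-mixing terms} Call a vector field $V$ {\it tangent} if $\mathrm{dist}(a+\epsilon V(a),S)=o(\epsilon)$ as $\epsilon\to0$, for every $a\in S$. A locally Lipschitz field is tangent exactly when its local flow preserves $S$ \cite{Brezis}. Composing flows shows that real linear combinations of such fields are tangent. By the triangle inequality, so are pointwise limits of tangent fields.

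For a real sequence $\theta$, with one entry for each line of each component, let $U_\tau$ multiply each line by $e^{i\tau\theta_k}$. Call $\theta$ {\it admissible} if $U_\tau S=S$ for all $\tau$. In that case $U_{-\tau}X_DU_\tau$ is tangent. Its terms carry the factors $e^{iDpq-i\tau\Delta}$, where
\[
\Delta=\theta_k-\theta_{k+p}-\theta_{k+q}+\theta_{k+p+q}.
\]
Take $m\in\Z$, $\nu\in\R$ and $\zeta\in\mathbb{C}$. Multiply this field by $2\re[\zeta e^{i(\nu\tau-mD)}]$, average over $D\in[0,2\pi]$ and $\tau\in[0,L]$, and let $L\to\infty$. By dominated convergence we obtain the tangent, locally Lipschitz field
\begin{equation}\label{V}
V_k=\Big(i\zeta\sum_{pq=m,\ \Delta=\nu}+\ i\bar\zeta\sum_{pq=-m,\ \Delta=-\nu}\Big)
a_{k+p}\,\bar a_{k+p+q}\,a_{k+q}.
\end{equation}

Three cases will be needed explicitly. For $\theta=0$, $m=\nu=0$ and $\zeta=1/2$,
\begin{equation}\label{m0}
V_k=i\omega_ka_k,\qquad \omega_k=2M-I_k .
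\end{equation}
For $m=1$, write $(\delta^2f)_k=f_{k-1}-2f_k+f_{k+1}$, and let $\chi$ be the indicator of $\{k:(\delta^2\theta)_k=\nu\}$. Then
\begin{equation}\label{m1}
V_k=i\zeta\big(\chi_{k+1}a_{k+1}^2\bar a_{k+2}+\chi_{k-1}a_{k-1}^2\bar a_{k-2}\big)
+2i\bar\zeta\chi_k\,a_{k-1}\bar a_ka_{k+1}.
\end{equation}
Along this field the powers change at the rate
\begin{equation}\label{I1}
\dot I=-2\im\big[\zeta\,\delta^2(\chi w)\big],\qquad w_k=\bar a_{k-1}a_k^2\,\bar a_{k+1}.
\end{equation}
For $m=3$, let $\chi$ be the indicator of $\{k:\theta_k-\theta_{k+1}-\theta_{k+3}+\theta_{k+4}=\nu\}$. Then
\begin{equation}\label{I3}
\dot I_k=-4\im\zeta\big[(\chi y)_k-(\chi y)_{k-1}-(\chi y)_{k-3}+(\chi y)_{k-4}\big],\qquad
y_k=\bar a_ka_{k+1}a_{k+3}\bar a_{k+4}.
\end{equation}

We next construct admissible sequences. Write $G\equiv0$ if a function $G$ vanishes on all of $S$. Any two points of the orbit are joined within it by a real-analytic curve, obtained by scaling all the parameters $\tau$ in a product of the flows (\ref{flows}). Hence a continuous polynomial $G\not\equiv0$ in $a,\bar a$ is nonzero on a dense open subset of $S$. Consider the countably many polynomials $a_k$ and $n\cdot\omega$, where $n$ is a finitely supported integer sequence indexed by the lines of all components. Call a point of $S$ {\it generic} if each of them that vanishes at this point vanishes on all of $S$. Generic points are dense by Baire's theorem.

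Put $\Lambda=\{n:n\cdot\omega\equiv0\}$. We claim that
\begin{equation}\label{adm}
n\cdot\theta=0\ \text{ for all }n\in\Lambda\quad\Longrightarrow\quad\theta\text{ is admissible}.
\end{equation}
Kronecker's theorem says that the closure of a line $\R\omega$ in a finite-dimensional torus contains $\R\theta$ whenever $\theta$ satisfies all the integer relations satisfied by $\omega$. At a generic point $b$, the relations satisfied by $\omega(b)$ are exactly those in $\Lambda$. So the flow of (\ref{m0}) from $b$ approximates $U_\tau b$ on any finite set of lines. It preserves every $|b_k|$, so the approximation holds in $H^N$. Thus $U_\tau b\in S$, and (\ref{adm}) follows by density.

From now on fix a generic point $a$. By (\ref{adm}), the constant sequence $\theta=\omega(a)$ is admissible. We use this $\theta$ unless another is specified. In the next two steps we look at one component at a time.

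\head{Generation of spectral lines} Let $\Sigma=\{k:a_k\neq0\}$, which contains the lines of the input. We show that $\Sigma$ omits only finitely many integers.

If $k\notin\Sigma$, then $a_k\equiv0$, so $V_k(a)=0$. Taking $\zeta=1$ and $\zeta=i$ shows that the first sum in (\ref{V}) vanishes by itself. A nonzero term must be cancelled by another. Hence every unordered pair $\{p,q\}$ with $k+p,\,k+q,\,k+p+q\in\Sigma$ has a {\it partner}: a different such pair $\{p',q'\}$ with the same product and the same value of
\[
\Delta=I_{k+p}+I_{k+q}-I_{k+p+q}.
\]

Suppose $\Sigma$ is bounded below, with smallest elements $k_0<k_1$. Take $k=2k_0-k_1$ and $p=q=k_1-k_0$. A partner would have $p',q'\ge p$ and $p'q'=p^2$, which is impossible. So $\Sigma$ is unbounded below, and likewise above.

Now fix $i,j\in\Sigma$ with $I_i\neq I_j$. We claim that $k=l+i-j$ lies in $\Sigma$ for all $l\in\Sigma$ with $|l|$ large. Otherwise let $|l|\to\infty$ through exceptions, and take $p=i-k$, $q=j-i$. Then $\Delta=I_i+I_l-I_j$ has a nonzero limit. So one of the partner's three lines lies in a fixed finite set. If this line is $k+p'+q'$, then $|p'+q'|\sim|k|$ and $p'q'=O(|k|)$, and one of $p',q'$ is bounded. In every case, after relabelling, $k+p'$ is bounded. Then $p'/p\to1$, and the integer $q'=qp/p'$ eventually equals $q$. The partner equals $\{p,q\}$, a contradiction.

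The integers $r$ such that $l\pm r\in\Sigma$ for all $l\in\Sigma$ with $|l|$ large form a group. It contains $i-j$ whenever $I_i\ne I_j$. It therefore contains all differences in $\Sigma$, since any two lines can be compared with a third of smaller power. By primitivity it contains $1$. As $\Sigma$ is unbounded on both sides, its complement is finite. In particular, $w_k\ne0$ for $|k|\ge k_*$, for some $k_*$.

\head{Degenerate lines and reflection symmetry} Call the level sets of $E=\delta^2I(a)$ {\it classes}, and call $\{E=0\}$ the null class. The other classes are finite because $E_k\to0$. Since $\delta^2\theta=-E$, the field (\ref{m1}) is available with $\chi$ the indicator $\chi_J$ of any class $J$. By genericity, the equalities $E_k=E_j$ and $E_k=0$ that hold at $a$ hold on all of $S$. Differentiating them with (\ref{I1}) gives the key property:
\begin{equation}\label{key}
f^J=\delta^4(\chi_Jw)\ \text{ is constant on each class and zero on the null class.}
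\end{equation}
The stencil of $\delta^4$ is $(1,-4,6,-4,1)$. A class might meet several components, and (\ref{key}) then holds across them. For now we consider only its part in one component.

We shall prove that one of the following holds.

(A) Every class is a single line, $\Sigma=\Z$, and the input has no nontrivial symmetry.

(B) The input is fixed by a reflection with parameter $c$, and the classes are the sets $\{k,c-k\}$. Moreover $\Sigma=\Z$, unless $h=c/2$ is an integer and the symmetry has the {\it odd} form $a_{h-j}=-\mu^ja_{h+j}$, in which case $\Sigma=\Z\setminus\{h\}$.

We begin at high frequencies. Call $k\ge k_*$ a {\it top} if it is the largest element of a non-null class $J$. Tops exist, since otherwise $I_k$ would be affine, hence zero, for large $k$. If $k$ is a top, then $f^J_{k+2}=w_k\ne0$ and $f^J$ vanishes beyond $k+2$. By (\ref{key}), $k+2$ is a top.

Suppose that all tops have the same parity. If a top $k$ had $k-1\notin J$, then $f^J_{k+1}=-4w_k\neq0$. The class of $k+1$ would be non-null with top $k+2$, giving $-4w_k=w_k$, which is false. So every top shares its class with its predecessor. For a large top $k$ we then have $J\cap[k-3,\infty)=\{k-1,k\}$, and (\ref{key}) gives
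\[
6w_{k-1}-4w_k=-4w_{k-1}+6w_k,\qquad w_{k-1}-4w_k=w_k .
\]
These equations force $w_k=0$, a contradiction. Tops of both parities therefore exist, and every large $k$ is a top. In the same way, every sufficiently negative $k$ is the smallest element of a non-null class.

Only finitely many lines belong to non-null classes that meet a given bounded interval. So the class of a large $k$ is either $\{k\}$ or $\{k,\sigma(k)\}$, where $\sigma$ is injective and $\sigma(k)\to-\infty$. If a large $k$ is alone, then $f^J$ is supported in $[k-2,k+2]$ and is nonzero at $k+1$, so $k+1$ is alone too. In that case put $c=-\infty$ and ignore all indices containing $c$ below. Otherwise all large $k$ are paired, and $f^J$ consists of two disjoint stencils. Comparing their centers gives $w_{\sigma(k)}=w_k$. Comparing the values $-4w_k$ gives $\sigma(k+1)=\sigma(k)\pm1$. By injectivity, $\sigma(k)=c-k$ for large $k$ and some integer $c$.

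We now prove by downward induction that, for every $k>c/2$,
\begin{equation}\label{ind}
\text{the class of $k$ is }\{k,c-k\},\qquad a_k\neq0,\qquad w_k=w_{c-k}.
\end{equation}
Assume this for all larger indices, so that $w_{k+2}\ne0$. For the class $J$ of $k+2$, the sequence $f^J$ equals $w_{k+2}$ at $k$ and vanishes strictly between $c-k$ and $k$. The lines outside $[c-k,k]$ are already classified, so the class of $k$ is contained in $\{k,c-k\}$. The field (\ref{m1}) for the class of $k+1$ has $V_k=i\zeta a_{k+1}^2\bar a_{k+2}\ne0$, so $k\in\Sigma$. This completes the step if $c=-\infty$. If $c$ is finite, let $J$ be the class of $k$. Comparing $f^J$ at $k+2$ and $c-k-2$ gives
\[
w_k=\chi_J(c-k)\,w_{c-k}.
\]
If $c-k\notin J$, then $w_k=0$, so $a_{k-1}\equiv0$. But the field of $J$ has $V_{k-1}=i\zeta a_k^2\bar a_{k+1}\ne0$. Hence $c-k\in J$, and (\ref{ind}) follows.

A reflection symmetry of the input holds on all of $S$ and pairs the classes. So $c=-\infty$ gives (A). Let $c$ be finite. Then $I_k-I_{c-k}$ is affine and tends to zero, so it vanishes. In particular $a_k\ne0$ for all $k\neq c/2$. We use an elementary fact. If $|b_k|=|a_k|\neq0$ on an interval of integers and $w_k(b)=w_k(a)$ in its interior, then the ratios $r_k=b_k/a_k$ obey $r_k^2=r_{k-1}r_{k+1}$. Thus
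\begin{equation}\label{geo}
b_k=\lambda\mu^ka_k\ \text{ on that interval},\qquad|\lambda|=|\mu|=1 .
\end{equation}
Apply this to $b_k=a_{c-k}$. If $\Sigma=\Z$, it shows that $a$ is fixed by a reflection. If the line $h=c/2$ is missing, it gives $a_{h-j}=\lambda\mu^ja_{h+j}$ for $j\ge1$, after renaming $\lambda$. The field of the class $\{h-1,h+1\}$ must vanish at $h$, so
\[
0=a_{h+1}^2\bar a_{h+2}+a_{h-1}^2\bar a_{h-2}=(1+\lambda)\,a_{h+1}^2\bar a_{h+2}.
\]
Hence $\lambda=-1$, and $a$ has an odd symmetry.

The classes, and hence $c$, are the same at all generic points. These points are dense and $(\lambda,\mu)$ ranges over a compact set, so the input is also fixed by a reflection. This reflection fixes $a$, and $a$ has only one because it is primitive. This proves (B).

\head{Several inputs} We show that no class meets two components $\alpha\ne\beta$. Suppose that the class of a line $k\ge c_\alpha/2$ of $\alpha$ meets $\beta$. For the class $J$ of $k+2$, the value of $f^J$ at $k$ is $w_{k+2}$ or $2w_{k+2}$, which is nonzero. By (\ref{key}), $f^J$ is nonzero somewhere on $\beta$, so $J$ meets $\beta$. Iterate this. Once $k$ is large, the same argument applies to $k+1$, with the value $-4w_{k+1}$.

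So every large $k$ shares its class with a unique line $\sigma(k)\ge c_\beta/2$ of $\beta$. The map $\sigma$ is injective, and hence $|\sigma(k)|\to\infty$. Comparing stencils as before gives $\sigma(k+1)=\sigma(k)\pm1$, so that $\sigma(k)=c'\pm k$ for large $k$. After replacing $u^\beta$ by an equivalent input, we may assume $\sigma(k)=k$.

In this paragraph and the next, denote the two components by $a$ and $b$. We have $E_k(a)\equiv E_k(b)$ for large $k$. By decay, $I_k(a)\equiv I_k(b)$ for all $k\ge K$, for some large $K$. Differentiate these identities using (\ref{I1}) with $\theta=0$ and $\chi=1$. Decay then gives $w_k(a)\equiv w_k(b)$ for $k\ge K$. Since $|w_K|^2=I_{K-1}I_K^2I_{K+1}$, we can lower $K$ by one as long as the lines $K$ and $K+1$ are present. If no line is missing, this continues indefinitely, and (\ref{geo}) gives $b_k=\lambda\mu^ka_k$ for all $k$ at each generic point.

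Otherwise we reach the missing line $K=h$. Both components are then odd about $h$, so all their powers agree on $S$. By (\ref{geo}) and oddness, at a generic point
\[
b_{h+j}=\lambda\mu^ja_{h+j},\qquad b_{h-j}=\lambda(\mu')^ja_{h-j}\qquad(j\ge1)
\]
with $|\mu'|=1$. Now differentiate $I_k(a)\equiv I_k(b)$ using (\ref{I3}) with $\theta=0$ and $\chi=1$. The difference $y(a)-y(b)$ solves a recurrence with characteristic polynomial $(1-x)(1-x^3)$ and tends to zero, so it vanishes. The equality $y_{h-2}(b)=y_{h-2}(a)\ne0$ gives $\mu\mu'=1$.

In both cases the two components of every generic point differ only by a phase and a delay. By density and compactness the same is true of the inputs, contrary to hypothesis. Hence the field (\ref{m1}) of each class acts on a single component.

\head{Control of phases and powers} In each component let $F=\{k\in\Sigma:k\ge c/2\}$, so that $F=\Z$ in case (A). These lines are free coordinates for the waveforms having the symmetry of the input.

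Let $n\in\Lambda$. In a given component put $\tilde n_k=n_k+n_{c-k}$, or $\tilde n=n$ in case (A). Since $M$ is constant on $S$, so is $n\cdot I$. Differentiating it along the field of the class of a line $k>c/2$ gives $w_k(\delta^2\tilde n)_k=0$. If $l$ were the largest element of $F$ with $\tilde n_l\ne0$, this would fail at $k=l+1$. So $\tilde n=0$ on $\Sigma$. By (\ref{adm}), every $\theta$ that is supported on $\Sigma$, and obeys $\theta_k=\theta_{c-k}$ in case (B), is admissible. Thus the phases of all free lines can be changed independently without leaving $S$.

Next keep all components but one fixed, and let $x=(I_k(a))_{k\in F}$. Consider a point of $S$ whose free lines are all nonzero. For $l\in F$, let $J$ be the class of $l+1$. On $J$ the value of $w$ is constant and nonzero. By (\ref{I1}), the field of $J$ moves the powers along the straight line with direction $\delta^2\chi_J$, in either sense. On $F$ this direction is supported in $\{l,l+1,l+2\}$ and equals $1$ at $l+2$.

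In case (A) these directions are the translates of $(1,-2,1)$. They span all finitely supported changes that preserve $M$ and $P$.

In case (B) we have $P=cM/2$, and there is one more direction, supported on the two lowest lines of $F$. If $\Sigma=\Z$, it is given by the class of the lowest line. In the odd case take $\theta_{h\pm2}=1$, all other entries zero, and $\nu=2$ in (\ref{I3}). Only $y_{h-2}\neq0$ is selected, and it exchanges power between $h\pm1$ and $h\pm2$. Elimination from the highest index downwards shows that the directions again span all finitely supported changes that preserve $M$ and $P$.

On a straight line in any of these directions, the positive sequences form an interval. The part of this interval attained in $S$ is open, by the flows just described. It is also closed in the interval, because $S$ is closed and the phases are free. So it is empty or the whole interval. Let $x'$ be any positive sequence with the same $M,P$ as $x$ and with $x'-x$ finitely supported. By convexity, $x$ and $x'$ are joined by a polygon of positive sequences whose edges have the available directions. Hence $x'$ is attained.

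Finally, let $\xi$ be the sequence of powers of a target in $\K(u^\alpha)$. Replace $\xi$ by $(1-\epsilon)\xi+\epsilon x$, which is positive. Then replace its entries with $|k|>L$ by those of $x$. The resulting errors in $M$ and $P$ tend to zero as $L\to\infty$. They can be corrected on two fixed lines in case (A), or on one in case (B), without losing positivity. So attained sequences $x'$ approximate $\xi$ in the norm $\sum(1+k^2)^s|x'_k-\xi_k|$. Give the lines the phases of the target. Since $(\sqrt{x'_k}-\sqrt{\xi_k})^2\le|x'_k-\xi_k|$, the waveforms converge in $H$. Treating the components in turn gives $S=\K$.

It remains to treat a single input that is not primitive. If it has at most one line, $\K(u)$ consists of its phase rotations, which (\ref{flows}) produces. Otherwise $u(t)=e^{ik_0t}W(rt)$ with $W$ primitive and $r\ge2$, and $X_D$ acts on $W$ as $X_{r^2D}$. The symmetry $a_k\mapsto e^{2\pi i(k-k_0)/r}a_k$ forces every element of $\K(u)$ to have the same form, and a reflection fixing $W$ extends to one fixing $u$. So the result for $W$ gives $S=\K(u)$. This completes the proof of Theorem 1.

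\head{Chirp reversal and compression} The conjugate $\bar u$ has the intensity of $u$ and the opposite instantaneous frequency at every $t$. Producing it normally requires a pumped phase conjugator \cite{YFP}.

\medskip\noindent{\bf Corollary.} {\it Let $u\in H$ be even, or primitive with $P=0$. For every $\epsilon>0$, some link maps $u$ to within $\epsilon$ of $\bar u$ in $H$. One link does this for any finite set of pairwise inequivalent primitive inputs with $P=0$.}\medskip

For the proof we may assume $u\ne0$. Since $P=0$, a reflection fixing $u$ has $c=0$ and reads $u(t)=\lambda u(t_0-t)$. Applying it twice gives $\lambda=\pm1$, so it also fixes $\bar u$. In both cases the symmetries of $u$ are generated by its reflections. Hence $\bar u\in\K(u)$, and Theorem 1 applies.

The condition $P=0$ is necessary, because conjugation changes the sign of $P$. For $s\ge2$ the approximation holds in $C^1$, so the instantaneous frequency is reversed uniformly away from the zeros of $u$.

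This differs from what happens to a self-similar soliton. Insert a hyperbolic secant with phase $C(z)t^2+b(z)t+\varphi(z)$ into the NLSE. The terms in $t^2$ give $C'=-2dC^2$, so the total chirp $C$ cannot pass through zero. Within that family only a part of the chirp, such as the launched chirp of Ref.~\cite{AP}, can change sign continuously. The Corollary reverses the whole phase, quadratic or not.

Other transformations are equally available. The weakly modulated wave $1+\epsilon\cos t$, with $\epsilon\neq0$, can be brought arbitrarily close to any even train of the same power, however short its pulses. The unequal beat signal $1+2e^{it}$ has no symmetry, and it can approach every waveform with $M=5$ and $P=4$. Both statements hold even if the two fibers have normal dispersion.

Theorem 1 extends to two other settings, because the fibers entered only through the cone $\Co$. First, the fibers may be lossy if an ideal amplifier restores the power after every section. Subdividing a section then reproduces the lossless one in the limit. Second, one may fix $\gamma>0$ and allow all piecewise constant profiles $d(z)>0$. Then $\Co$ contains $(1,0)$ by closure, and $(-1,0)$ because $T_{4\pi}=1$. It therefore contains a pair satisfying (\ref{fibers}). So a designed profile of purely anomalous dispersion also suffices.

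\head{Isolated pulses} On the line the recurrence used above fails. A different argument treats generic inputs.

\medskip\noindent{\bf Theorem 2.} {\it Consider Eq.~(\ref{nlse}) for $t\in\R$, with $\gamma=1$ and arbitrary piecewise constant $d(z)$. For every input in a dense $G_\delta$ subset of $L^2(\R)$, the outputs are dense among all pulses of the same energy.}\medskip

Each link is a norm-preserving homeomorphism of $L^2$. This follows from \cite{Tsu} for $d\ne0$, and from the formula $ue^{iz|u|^2}$ for $d=0$. Let $O$ be the set of all outputs from a given nonempty open set of inputs, including the inputs themselves. It is open, and links map it into itself. For $u\in O\cap H^1$, a section of length $z\to0$ and dispersion $D/z$ gives $T_Du$ in the limit. Thus the closure $\bar O$ is invariant under $T_D$.

It is also invariant under every measurable phase mask $e^{i\psi(t)}$. Take $u\in O$ and a bounded interval $B$ carrying nearly all its energy. On $B$, keep the phase of $u$ and raise $|u|^2$ by $\eta(t)/z$, where $0\le\eta<2\pi$ and $z|u|^2+\eta=\psi$ modulo $2\pi$. The change has squared norm at most $2\pi|B|/z$, so the new pulse lies in $O$ for large $z$. A section with $d=0$ and length $z$ multiplies it by $e^{i\psi}$ on $B$. Hence $e^{i\psi}u\in\bar O$.

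The unitary group generated by the masks and $T_D$ has dense orbits on the unit sphere. Results of this kind are known \cite{BP}, and we include a short proof. Let $Q$ be the closure of an orbit. The vectors $f\neq0$ that have a nearest point $x\in Q$ are dense in $L^2$ \cite{Edel}. Such an $x$ maximizes $\re\langle f,\cdot\rangle$ on $Q$. Differentiating along $T_{-D}e^{i\epsilon\psi}T_D$, with $\psi$ bounded, gives $\im(T_Dx\,\overline{T_Df})=0$ for all $D$. So $A=|x\rangle\langle f|-|f\rangle\langle x|$ satisfies
\[
\mathrm{tr}\,(A\,T_{-D}e^{ikt}T_D)=0\qquad\text{for all real }k,D.
\]
The operators $T_{-D}e^{ikt}T_D$ are the phase-space translations by a dense set of vectors. The Weyl transform of $A$ is continuous, so it vanishes and $A=0$. Thus $f$ is a real multiple of $x$. As $-1$ is a mask, $f/\|f\|\in Q$, and $Q$ is the whole sphere.

It follows that $\bar O$ contains every sphere about the origin that it meets. Let $v_j$ be a dense sequence of unit vectors. For all $j,m\ge1$, the set of inputs $u$ with an output at distance less than $1/m$ from $\|u\|v_j$ is therefore open and dense. Baire's theorem completes the proof.

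\medskip
In conclusion, a link of two Kerr fibers, at least one with normal dispersion, can approximate every transformation of a pulse train that conservation of power, conservation of mean frequency and symmetry allow. It can do so for several inequivalent primitive inputs at once. Chirp reversal thus requires neither a soliton profile nor a matched nonlinearity. These are existence results for the ideal NLSE, and they give no bound on the length of the link or the number of splices. We have not settled the case of two fixed fibers neither of which has normal dispersion, and Theorem 2 makes no assertion about a prescribed isolated pulse.

\end{document}
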